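\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\va}{\mathbf{a}}

\begin{document}

\title{Extremal quasiconformal mappings of nonconvex wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D_\alpha$ be a dihedral wedge of angle $\alpha\in(\pi,2\pi]$ in $\R^n$, $n\geq3$. The folding of $\D_\alpha$ onto a half-space has outer dilatation $\alpha/\pi$. Gehring and V\"ais\"al\"a proved in 1965 that foldings are extremal for convex wedges in $\R^3$, and left the nonconvex case open. The difficulty is that a competing mapping may send the edge to a fractal set.

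We prove that a quasiconformal mapping of $\D_\alpha$ onto a half-space has outer dilatation at least $\alpha/\pi$ whenever it sends one segment of the edge to a sufficiently flat arc. The arc may have dimension greater than one. As an application, we show that the folding is extremal among all quasiconformal mappings for every $\alpha$ in an interval $(\pi,\alpha_n]$. For the remaining angles in $\R^3$ we obtain an explicit lower bound.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec-1}

For $n\geq3$ and $0<\alpha\leq2\pi$, let
$$
\D_\alpha=\{(y',r\cos\phi,r\sin\phi):\ y'\in\R^{n-2},\ r>0,\ 0<\phi<\alpha\}
$$
be the {\it dihedral wedge} of angle $\alpha$. Its {\it edge} is $\E=\R^{n-2}\times\{(0,0)\}$, and $\HH=\D_\pi$ is a half-space. We write $|A|$ for the operator norm of a matrix $A$, $J_f$ for the Jacobian determinant of a mapping $f$, and $\dim$ for Hausdorff dimension.

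A sense-preserving homeomorphism $f:G\to G'$ of class $W^{1,n}_{\rm loc}$ between domains in $\R^n$ is {\it quasiconformal} if $|Df|^n\leq KJ_f$ a.e.\ for some constant $K$. The least such $K$ is the {\it outer dilatation} $K_O(f)$, and $K_I(f)=K_O(f^{-1})$ is the {\it inner dilatation}. The {\it coefficients of quasiconformality} are
$$
K_O(G,G')=\inf_f K_O(f)\quad\text{and}\quad K_I(G,G')=\inf_fK_I(f)=K_O(G',G).
$$

The {\it folding} $\Phi:\D_\alpha\to\HH$ replaces $\phi$ by $\pi\phi/\alpha$ and keeps $y'$ and $r$. For $\alpha\geq\pi$ we have $K_O(\Phi)=\alpha/\pi$. If $h:\D_\alpha\to\HH$ is quasiconformal, then $h\circ\Phi^{-1}$ extends to a homeomorphism of $\overline{\HH}\cup\{\infty\}$. Thus $h$ is also defined on $\E\cup\{\infty\}$.

The study of these coefficients was begun by Gehring and V\"ais\"al\"a \cite{GV}, and few exact values are known. For $n=3$, they found the outer coefficients of a circular cylinder and of a convex cone with respect to a half-space; see \cite{HV} for higher dimensions. They also proved that, in the present normalization,
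\begin{equation}\label{eq-1.1}
K_I(\D_\beta,\D_\alpha)=\frac{\alpha}{\beta}\qquad\text{for }0<\beta\leq\alpha\leq\pi .
\end{equation}
The outer coefficient of a convex wedge was treated by Taari \cite{Ta} and by Hag and N\"a\"at\"anen \cite{HN} under additional assumptions on the mappings. Wedges are also the subject of the notes \cite{As1,As2,Sy1,Sy2}, which we have not been able to consult. The coefficients of nonconvex wedges are still recorded as unknown in \cite{Sa}. In particular, one has the following problem, which asks whether \eqref{eq-1.1} persists for $\beta=\pi<\alpha$.

\begin{prob}\label{prob-1.1}
Let $\pi<\alpha\leq2\pi$. Is the folding extremal, that is, does $K_O(\D_\alpha,\HH)=K_I(\HH,\D_\alpha)=\alpha/\pi$ hold?
\end{prob}

The obstacle is familiar from Martio's conjecture, according to which a nonconstant branched quasiregular mapping in dimension $n\geq 3$ has inner dilatation at least $2$. Comparing the moduli of rings centered on the edge, as in \cite{Ma,MRV}, one gets $K_O(h)\geq\alpha/\pi$ if $h$ sends some segment of $\E$ to a rectifiable arc. But this estimate deteriorates when the image is a snowflake, and mappings with dilatation arbitrarily close to $1$ can produce snowflakes.

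The purpose of this paper is to show that mild snowflaking never lowers the dilatation. We call an arc in $\R^n$ {\it $\eta$-flat} if
$$
|p_1-p_2|+|p_2-p_3|\leq(1+\eta)|p_1-p_3|
$$
whenever $p_1,p_2,p_3$ lie on it in this order. For every $\eta>0$, von Koch arcs with small angles are $\eta$-flat, and all their subarcs have dimension greater than one. Our first result applies to all angles.

\begin{thm}\label{thm-1.1}
For $n\geq3$ there exists $\eta=\eta(n)>0$ with the following property. If $\pi<\alpha\leq2\pi$ and a quasiconformal mapping $h:\D_\alpha\to\HH$ sends some nondegenerate segment of $\E$ onto an $\eta$-flat arc, then $K_O(h)\geq\alpha/\pi$.
\end{thm}

\begin{rem}
We write the ring estimate as an identity with a nonnegative remainder, by means of two free Lagrangians in the sense of Iwaniec and Onninen \cite{IO}. The remainder is bounded by the growth of the length of the image arc from scale to scale. As in Jones \cite{Jo} and Mattila and Vuorinen \cite{MV}, this growth is quadratic in the bending of the arc. The new point is Lemma \ref{lem-3.3}: the square of the bending is only a small multiple of the remainder. It is proved by comparing two half-planes which meet along the segment and applying Schwarz reflection.
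\end{rem}

As an application, we solve Problem \ref{prob-1.1} for an interval of angles, with no assumption on the mappings.

\begin{thm}\label{thm-1.2}
For $n\geq3$ there exists $\alpha_n\in(\pi,2\pi]$ such that
$$
K_O(\D_\alpha,\HH)=K_I(\HH,\D_\alpha)=\frac{\alpha}{\pi}\qquad\text{for }\pi<\alpha\leq\alpha_n .
$$
\end{thm}

Our proof gives no numerical value of $\alpha_n$, and it does not settle Problem \ref{prob-1.1} for all angles up to $2\pi$. For arbitrary angles and mappings we have the following two bounds. The first is the form which the classical ring estimate takes for wedges. The second follows from it and a theorem of Smirnov \cite{Sm}.

\begin{thm}\label{thm-1.3}
Let $n\geq3$, $\pi<\alpha\leq2\pi$, and let $h:\D_\alpha\to\HH$ be quasiconformal. For every $X\subset\E$ with $\dim X>0$,
$$
K_O(h)\geq\frac{\alpha}{\pi}\left(\frac{\dim X}{\dim h(X)}\right)^{n-1}.
$$
\end{thm}

\begin{thm}\label{thm-1.4}
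For $n=3$ and $\pi<\alpha\leq2\pi$, the number $K=K_O(\D_\alpha,\HH)$ satisfies
$$
K\leq\frac{\alpha}{\pi}\leq K\left(1+\Big(\frac{K-1}{K+1}\Big)^2\right)^2 .
$$
In particular, $1.73<K_O(\D_{2\pi},\HH)\leq2$.
\end{thm}

Section \ref{sec-2} collects the known results that we use and introduces the remainder. We prove Theorem \ref{thm-1.1} in Section \ref{sec-3}, Theorem \ref{thm-1.2} in Section \ref{sec-4}, and Theorems \ref{thm-1.3} and \ref{thm-1.4} in Section \ref{sec-5}.

\section{Preliminary results}\label{sec-2}

We denote by $\fint$ the mean value, by $e_1$ the first coordinate vector, and by $\omega_{n-1}$ the area of the unit sphere in $\R^n$. We need three standard facts.

\begin{Thm}[{\cite[Section 35]{Va}}]\label{Thm-A}
A quasiconformal mapping of $\HH$ onto itself extends, by continuity and reflection in $\partial\HH$, to a quasiconformal self-mapping of $\R^n\cup\{\infty\}$.
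\end{Thm}

\begin{Thm}[{\cite[Chapter 11]{He}}]\label{Thm-B}
Let $g:\R^n\to\R^n$ be quasiconformal with $K_O(g)\leq Q$. There are $C\geq1$ and $\gamma\in(0,1]$, depending only on $n$ and $Q$, such that for distinct points $x,y,z$,
$$
\frac{|g(x)-g(y)|}{|g(x)-g(z)|}\leq C\max\{\tau^\gamma,\tau^{1/\gamma}\},\qquad\text{where }\tau=\frac{|x-y|}{|x-z|}.
$$
\end{Thm}

\begin{Thm}[{\cite{Ge}, \cite[Sections 20, 21 and 37]{Va}}]\label{Thm-C}
Let $g_j:\R^n\to\R^n$ be quasiconformal mappings which fix $0$ and $e_1$, with $K_O(g_j)\to1$. Then a subsequence converges locally uniformly to a linear isometry.
\end{Thm}

Composing $h:\D_\alpha\to\HH$ with a M\"obius transformation of $\HH$, we can arrange that $h(\infty)=\infty$ without changing $K_O(h)$.

\begin{lem}\label{lem-2.1}
Let $\pi<\alpha\leq2\pi$, let $h:\D_\alpha\to\HH$ be quasiconformal with $h(\infty)=\infty$, and set $\kappa=\alpha/(\pi K_O(h))$. Let $g:\R^n\to\R^n$ be the extension of $h\circ\Phi^{-1}$ given by Theorem \ref{Thm-A}. Then $g=h$ on $\E$, $K_O(g)\leq(\alpha/\pi)^n/\kappa$, and
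\begin{equation}\label{eq-2.1}
\kappa\,|Dg(y)(y-x)|^n\leq|y-x|^nJ_g(y)
\end{equation}
for a.e.\ $y\in\R^n$ and all $x\in\E$.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider $y\in\HH$. The norm and the determinant of $D\Phi^{-1}(y)$ both equal $\alpha/\pi$, and $D\Phi^{-1}(y)$ is isometric on the hyperplane spanned by $\E$ and $y$. Since $|Dh(\Phi^{-1}(y))|^n\leq J_g(y)/\kappa$, the assertions follow from the chain rule.
\end{proof}

In the rest of this section and in Section \ref{sec-3}, $g:\R^n\to\R^n$ is quasiconformal with $K_O(g)\leq Q$. The positive constants $c$, $C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $n$ and $Q$. For $y\neq x$ we write $\rho=|g(y)-g(x)|$ and define the {\it remainder}
$$
\Delta(x,y)=\frac{|y-x|^nJ_g(y)}{\rho^n}-n\,\frac{\langle Dg(y)(y-x),\,g(y)-g(x)\rangle}{\rho^2}+n-1 .
$$
We also set $L(x,r)=\max_{|y-x|=r}|g(y)-g(x)|$ and, for $j\in\mathbb{Z}$,
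$$
d_j(x)=\int_{2^{-j-1}<|y-x|<2^{-j}}\frac{\Delta(x,y)}{|y-x|^n}\,dy .
$$

\begin{lem}\label{lem-2.2}
For all $x\in\R^n$, $j\in\mathbb{Z}$ and integers $l\geq1$, we have $|d_j(x)|\leq C$ and
\begin{equation}\label{eq-2.2}
\sum_{j=0}^{l-1}d_j(x)=(n-1)\,\omega_{n-1}\log\frac{2^lL(x,2^{-l})}{L(x,1)}+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbb{A}=\{y:r<|y-x|<R\}$ and $\mu=\log\big(L(x,R)/L(x,r)\big)$. By Theorem \ref{Thm-B}, $\rho\asymp L(x,|y-x|)$. A change of variables gives
$$
\int_{\mathbb{A}}\frac{J_g}{\rho^n}\,dy=\int_{g(\mathbb{A})}\frac{dp}{|p-g(x)|^n}=\omega_{n-1}\mu+O(1),
$$
and integration along the rays from $x$ gives
$$
\int_{\mathbb{A}}\frac{\langle\nabla_y\log\rho,\,y-x\rangle}{|y-x|^n}\,dy=\omega_{n-1}\mu+O(1).
$$
Hence $\int_{\mathbb{A}}\Delta\,|y-x|^{-n}dy=(n-1)\omega_{n-1}(\log(R/r)-\mu)+O(1)$. This proves \eqref{eq-2.2}. It also bounds $d_j$, because $\mu=O(1)$ when $R=2r$.
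\end{proof}

\begin{lem}\label{lem-2.3}
If \eqref{eq-2.1} holds at $(x,y)$ with some $\kappa>0$, then
\begin{equation}\label{eq-2.3}
\Delta(x,y)\geq(n-1)\big(1-\kappa^{-1/(n-1)}\big).
\end{equation}
If moreover $\kappa\geq1$, then
\begin{equation}\label{eq-2.4}
\begin{split}
\rho^2\Delta(x,y)\geq{}&\big(J_g(y)^{2/n}|y-x|^2-|Dg(y)(y-x)|^2\big)\\
&+|g(y)-g(x)-Dg(y)(y-x)|^2,
\end{split}
\end{equation}
and both terms on the right are nonnegative.
\end{lem}

\begin{proof}
Put $W=Dg(y)(y-x)/\rho$, $e=(g(y)-g(x))/\rho$ and $Y=|y-x|J_g(y)^{1/n}/\rho$. Then $|e|=1$, $Y^n\geq\kappa|W|^n$ and $\Delta=Y^n-n\langle W,e\rangle+n-1$. Minimizing $\kappa\tau^n-n\tau+n-1$ over $\tau\geq0$ yields \eqref{eq-2.3}. Since $Y^n\geq1+\frac n2(Y^2-1)$, we also have
$$
\Delta\geq\frac n2\big(Y^2-|W|^2+|W-e|^2\big),
$$
which implies \eqref{eq-2.4} when $\kappa\geq1$.
\end{proof}

\section{Proof of Theorem \ref{thm-1.1}}\label{sec-3}

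The proof rests on four lemmas. Let $m\geq4$ be an integer and $\theta=2^{-m}$. The constants $c$ and $C$ do not depend on $m$. We write $z=s+it\in\mathbb{C}$, and denote by $\cT_j$ the family of dyadic subintervals of $[0,1]$ of length $2^{-j}$. For $T\in\cT_j$, let
$$
R_T=T\times(2^{-j-2},2^{-j}),\qquad S_j=(0,1)\times(2^{-j-2},2^{-j}),
$$
and let $S=\bigcup_{j=0}^{6m}S_j=(0,1)\times(\theta^6/4,1)$. For a function $\varphi$ of one variable, we set $\varphi_T=\fint_T\varphi$ and
$$
\delta^2\varphi(x)=\varphi(x+\theta)-2\varphi(x)+\varphi(x-\theta).
$$

The first lemma is a quantitative form of the Schwarz reflection principle.

\begin{lem}\label{lem-3.1}
Let $U\in W^{1,1}(S,\mathbb{C})$, let $\varphi\in L^2(0,1)$ be real-valued, and let $B\geq0$. Suppose that $\|\varphi\|_{L^2}\leq B$,
$$
\sum_{T\in\cT_{2m}}\int_T|\varphi-\varphi_T|^2\leq\theta^4B^2\quad\text{and}\quad\fint_{S_j}|U(z)-\varphi(s)|^2\leq4^{-j}B^2
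$$
for $0\leq j\leq6m$. Then
$$
\|\delta^2\varphi\|_{L^2(1/3,2/3)}\leq C\big(\theta^2B+\theta^{-4}\|U_{\bar z}\|_{L^1(S)}\big).
$$
\end{lem}

\begin{proof}
By the hypothesis with $j=6m$, there is $t_0\in(\theta^6/4,\theta^6)$ such that the trace of $U$ satisfies $\int_0^1|\operatorname{Im}U(s+it_0)|\,ds\leq\theta^6B$. On the square $P=(0,1)\times(-\frac12,\frac12)$, define $\widetilde U(z)=U(z+it_0)$ for $t>0$ and $\widetilde U(z)=\overline{U(\bar z+it_0)}$ for $t<0$. Then $\|\widetilde U\|_{L^1(P)}\leq CB$, and the distribution $\nu=\widetilde U_{\bar z}$ is a measure on $P$ of total variation
$$
\|\nu\|\leq2\|U_{\bar z}\|_{L^1(S)}+\theta^6B .
$$
The function $G=\widetilde U-\nu*\frac1{\pi z}$ is holomorphic in $P$, and $\|\widetilde U-G\|_{L^1(P)}\leq C\|\nu\|$. By Cauchy's estimates, $|G'|+|G''|\leq C(B+\|\nu\|)$ on $[\frac14,\frac34]\times[-\frac14,\frac14]$.

Let $T\in\cT_{2m}$ be contained in $[\frac14,\frac34]$. The rectangle $R_T-it_0$ lies in $T\times(0,\theta^2)$ and has area $\frac34\theta^4$. Therefore
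$$
\Big|\fint_{R_T}U-G(x)\Big|\leq C\big(\theta^2B+\theta^{-4}\|\nu\|\big)\qquad\text{for }x\in T.
$$
The hypothesis with $j=2m$ gives $\sum_T|T|\,|\fint_{R_T}U-\varphi_T|^2\leq\theta^4B^2$. Together with the assumed bound for $\varphi-\varphi_T$, these inequalities yield
$$
\|\varphi-G\|_{L^2(1/4,3/4)}\leq C\big(\theta^2B+\theta^{-4}\|\nu\|\big).
$$
Since $\theta<\frac1{12}$ and $|\delta^2G|\leq C\theta^2(B+\|\nu\|)$ on $(\frac13,\frac23)$, the lemma follows.
\end{proof}

From now on we identify $x\in\R$ with $xe_1$, and we assume that
\begin{equation}\label{eq-3.1}
\text{\eqref{eq-2.1} holds with a constant $\kappa\geq1$ for a.e.\ $y\in\R^n$ and all $x\in\R$.}
\end{equation}
Thus $\Delta(x,\cdot)\geq0$ and $d_j(x)\geq 0$ for $x\in\R$. Let $\sigma=g|_\R$. We measure the bending of this curve by
$$
b(x,r)=\log\frac{|\sigma(x+r)-\sigma(x)|+|\sigma(x)-\sigma(x-r)|}{|\sigma(x+r)-\sigma(x-r)|}\geq0 .
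$$
For an interval $I\subset\R$ of length $2^{-k}$, we denote its middle third by $I'$ and put
$$
\cD(I)=\fint_I\ \sum_{j=k-1}^{k+6m+1}d_j(x)\,dx .
$$

Our goal is to bound $b$ in terms of $\cD$. Condition \eqref{eq-3.1} and the quantities $\Delta$ and $b$ are invariant under dilations and under translations along $\R$ in the domain, and under dilations and translations in the target. We may therefore work with the normalization
\begin{equation}\label{eq-3.2}
I=[0,1],\qquad\sigma(0)=0,\qquad|\sigma(1)|=1 .
\end{equation}
Then Theorem \ref{Thm-B} gives
\begin{equation}\label{eq-3.3}
c\,|y-\tilde y|^{1/\gamma}\leq|g(y)-g(\tilde y)|\leq C|y-\tilde y|^\gamma\qquad\text{for }|y|,|\tilde y|\leq3 .
\end{equation}

Let $\mathbb{S}^{n-2}$ be the sphere of unit vectors orthogonal to $e_1$. For $\xi\in\mathbb{S}^{n-2}$ and $t>0$, put $g_\xi(z)=g(se_1+t\xi)$. We call $\xi$ {\it admissible} if $g_\xi\in W^{1,n}(S)$ and if, at $y=se_1+t\xi$ for a.e.\ $z\in S$, the mapping $g$ is differentiable and \eqref{eq-2.1} holds for all $x\in\R$. By Fubini's theorem, a.e.\ $\xi$ is admissible. For such $\xi$, let
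$$
e_T(\xi)=\fint_{R_T}\fint_T\Delta(x,se_1+t\xi)\,dx\,ds\,dt,\qquad
\cE(\xi)=\sum_{j=0}^{6m}\sum_{T\in\cT_j}|T|\,e_T(\xi).
$$
In the integral defining $e_T$, the point $y=se_1+t\xi$ satisfies $|T|/4<|y-x|<2|T|$. Since $dy=t^{n-2}\,ds\,dt\,d\xi$, we obtain
\begin{equation}\label{eq-3.4}
\fint_{\mathbb{S}^{n-2}}\cE(\xi)\,d\xi\leq C\,\cD(I).
\end{equation}

Let $a_T$ be the orthogonal projection of $\sigma$ in $L^2(T,\R^n)$ onto the affine mappings, and let $u_T\in\R^n$ be its slope. For every $\xi\in\mathbb{S}^{n-2}$, put
$$
N_T(\xi)=\fint_{R_T}\frac{g_\xi(z)-a_T(s)}{t}\,ds\,dt .
$$
For $T=[0,1]$ we simply write $a$, $u$ and $N(\xi)$. These are bounded by \eqref{eq-3.3}. Finally, let
\begin{gather*}
f=\sigma-a,\qquad v_\xi(z)=g_\xi(z)-a(s)-tN(\xi),\qquad\va_\xi=u+iN(\xi),\\
V_\xi(z)=\va_\xi\cdot v_\xi(z)+\tfrac14(\va_\xi\cdot\va_\xi)(\bar z-z),
\end{gather*}
where the dot denotes the complex bilinear product in $\mathbb{C}^n$. The next lemma shows that, although $V_\xi$ is of size $\sqrt{\cE}$, it is holomorphic up to an error of size $\cE$.

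\begin{lem}\label{lem-3.2}
Assume \eqref{eq-3.1} and \eqref{eq-3.2}. If $\xi$ is admissible and $\cE=\cE(\xi)$ is sufficiently small in terms of $n$, $Q$ and $m$, then $\int_0^1|f|^2\leq C\cE$,
\begin{equation}\label{eq-3.5}
\sum_{T\in\cT_j}\int_T|f-f_T|^2+\fint_{S_j}|v_\xi(z)-f(s)|^2\leq Cm\,4^{-j}\cE
\end{equation}
for $0\leq j\leq6m$, and
\begin{equation}\label{eq-3.6}
|\va_\xi\cdot\va_\xi|\leq C\sqrt{\cE},\qquad\|(V_\xi)_{\bar z}\|_{L^1(S)}\leq Cm\,\cE .
\end{equation}
\end{lem}

\begin{proof}
We omit $\xi$ from $e_T$, $N_T$, $v$, $\va$ and $V$, and argue in three steps.

\smallskip
{\bf Step 1.} One rectangle. Let $T=[x_0,x_1]\in\cT_j$ with $j\leq6m$, and put $\lambda_T=|\sigma(x_1)-\sigma(x_0)|/|T|$. By Theorem \ref{Thm-B},
\begin{equation}\label{eq-3.7}
|g_\xi(z)-\sigma(x)|\asymp|T|\lambda_T\qquad\text{for }x\in T,\ z\in R_T .
\end{equation}
Consider the affine mapping $P_z(x)=g_\xi(z)+(x-s)\partial_sg_\xi(z)-t\,\partial_tg_\xi(z)$. The last term in \eqref{eq-2.4} equals $|P_z(x)-\sigma(x)|^2$. Hence, by \eqref{eq-3.7} and orthogonality,
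$$
\fint_T|\sigma-a_T|^2+\fint_{R_T}\fint_T|P_z-a_T|^2\leq C|T|^2\lambda_T^2e_T .
$$
Put $\Theta=(g_\xi-a_T(s))/t$. The affine mapping $P_z-a_T$ has slope $t\,\partial_s\Theta$, and its value at $x=s$ is $-t^2\partial_t\Theta$. Thus $|T|^2\fint_{R_T}|D\Theta|^2\leq C\lambda_T^2e_T$. By Poincar\'e's inequality, $\fint_{R_T}|\Theta-N_T|^2\leq C\lambda_T^2e_T$ as well. Let $A_T$ be the matrix with columns $u_T$ and $N_T$. Since $g_\xi=a_T+t\Theta$, we conclude that
\begin{equation}\label{eq-3.8}
\begin{split}
\fint_T|\sigma-a_T|^2&+\fint_{R_T}|g_\xi(z)-\sigma(s)-tN_T|^2\\
&+|T|^2\fint_{R_T}|Dg_\xi-A_T|^2\leq C|T|^2\lambda_T^2e_T .
\end{split}
\end{equation}
As $e_T\leq2^{6m}\cE$ is small, \eqref{eq-3.7} and \eqref{eq-3.8} imply that $|N_T|\asymp\lambda_T$.

\smallskip
{\bf Step 2.} Comparison of scales. Let $T^*$ be the dyadic parent of $T$. Then $\lambda_{T^*}\asymp\lambda_T$, and $R_T\cap R_{T^*}$ fills a fixed proportion of both rectangles. So \eqref{eq-3.8} gives
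\begin{equation}\label{eq-3.9}
|A_T-A_{T^*}|\leq C\lambda_T\big(\sqrt{e_T}+\sqrt{e_{T^*}}\big).
\end{equation}
By \eqref{eq-3.3}, $\lambda_T\leq C2^{6m}$. If $\cE$ is small enough, summing \eqref{eq-3.9} over the ancestors of $T$ therefore gives $|N_T-N|\leq1$. By Step 1, it follows that in fact $\lambda_T\leq C$. We now sum \eqref{eq-3.9} again and use the Cauchy--Schwarz inequality to get
$$
\sum_{T\in\cT_j}|T|\,|A_T-A_{[0,1]}|^2\leq Cm\,\cE\qquad\text{for }0\leq j\leq6m .
$$
We have $v-f=g_\xi-\sigma-tN$ and $f=(\sigma-a_T)+(a_T-a)$, where $a_T-a$ has slope $u_T-u$. Combining the last inequality with \eqref{eq-3.8}, we obtain \eqref{eq-3.5} and
\begin{equation}\label{eq-3.10}
\int_0^1|f|^2+\fint_{S_0}|Dv|^2\leq C\cE,\qquad\fint_{S_j}|Dv|^2\leq Cm\,\cE .
\end{equation}

\smallskip
{\bf Step 3.} Approximate conformality. For a.e.\ $z\in R_T$, consider the quadratic form
$$
Z(w)=J_g(se_1+t\xi)^{2/n}|w|^2-|Dg_\xi(z)w|^2,\qquad w\in\R^2 .
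$$
By \eqref{eq-3.1}, $Z(z-x)\geq0$ for all $x\in\R$, so $Z$ is positive semidefinite. The matrix $\fint_T(z-x)\otimes(z-x)\,dx$ has trace at most $2|T|^2$ and determinant $t^2|T|^2/12$. Thus $\fint_TZ(z-x)\,dx\geq c|T|^2\operatorname{tr}Z$. Since $Z(z-x)$ is the first term on the right of \eqref{eq-2.4} and $\lambda_T\leq C$, we get $\fint_{R_T}\operatorname{tr}Z\leq Ce_T$.

The function $\Psi=4(g_\xi)_{\bar z}\cdot(g_\xi)_{\bar z}=Z_{22}-Z_{11}-2iZ_{12}$ satisfies $|\Psi|\leq\operatorname{tr}Z$. Hence $\fint_{S_j}|\Psi|\leq C\cE$ for $0\leq j\leq6m$. On the other hand, $2(g_\xi)_{\bar z}=\va+2v_{\bar z}$, and so
$$
\Psi=\va\cdot\va+4\,\va\cdot v_{\bar z}+4\,v_{\bar z}\cdot v_{\bar z}=4V_{\bar z}+4\,v_{\bar z}\cdot v_{\bar z}.
$$
Averaging the first equality over $S_0$ and using \eqref{eq-3.10}, we get the first bound in \eqref{eq-3.6}. The second equality and \eqref{eq-3.10} give the second bound, because $\sum_j|S_j|\leq2$.
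\end{proof}

The following is the key estimate.

\begin{lem}\label{lem-3.3}
Assume \eqref{eq-3.1}. There exists $\delta_m>0$, depending only on $n$, $Q$ and $m$, such that every interval $I$ of length $2^{-k}$ with $\cD(I)\leq\delta_m$ satisfies
$$
\fint_{I'}b(x,2^{-k-m})\,dx\leq Cm\,4^{-m}\,\cD(I).
$$
\end{lem}

\begin{proof}
We assume \eqref{eq-3.2}, write $\cD=\cD(I)$, and decrease $\delta_m$ finitely many times in the course of the proof. By \eqref{eq-3.4}, some admissible $\xi$ has $\cE(\xi)\leq C\cD$. So Lemma \ref{lem-3.2} gives $\int_0^1|f|^2\leq C\cD$. By \eqref{eq-3.3}, $f$ is H\"older continuous with uniform constants. We may thus assume that
\begin{equation}\label{eq-3.11}
\sup_{[0,1]}|f|\leq\theta^3,\qquad\text{and hence}\qquad\big||u|-1\big|\leq2\theta^3 .
\end{equation}
For $w\in\R^n$, let $w^\perp$ be the component of $w$ orthogonal to $u$.

\begin{claim}\label{claim-3.1}
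There are vectors $q_1,\dots,q_{n-1}$, each of the form $N(\xi)-N(\xi')$ with $\xi,\xi'$ admissible and $\cE(\xi),\cE(\xi')\leq C\cD$, such that
$$
|w^\perp|\leq C\sum_{j=1}^{n-1}|\langle q_j,w\rangle|+C\sqrt{\cD}\,|w|\qquad\text{for all }w\in\R^n .
$$
\end{claim}

Let $\varepsilon\in(0,\frac12)$; it will be chosen in terms of $n$ and $Q$ only. By \eqref{eq-3.4} and Chebyshev's inequality, there is $C_\varepsilon$ such that the admissible $\xi$ with $\cE(\xi)\leq C_\varepsilon\cD$ form an $\varepsilon$-dense subset $\Xi$ of $\mathbb{S}^{n-2}$. For small $\delta_m$, Lemma \ref{lem-3.2} applies to all $\xi\in\Xi$.

Fix a unit vector $\zeta$ orthogonal to $u$. We apply the Borsuk--Ulam theorem to the projection of $N:\mathbb{S}^{n-2}\to\R^n$ onto the $(n-2)$-dimensional space orthogonal to $u$ and $\zeta$. It gives $\xi_0$ such that $N(\xi_0)-N(-\xi_0)$ lies in the span of $u$ and $\zeta$. Choose $\xi,\xi'\in\Xi$ within distance $\varepsilon$ of $\xi_0$ and $-\xi_0$, respectively, and put $q=N(\xi)-N(\xi')$. By \eqref{eq-3.3},
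$$
\operatorname{dist}(q^\perp,\R\zeta)\leq C\varepsilon^\gamma\qquad\text{and}\qquad|g_\xi-g_{\xi'}|\geq c\ \text{ on }S_0,
$$
with $c$ and $C$ independent of $\varepsilon$. Since $g_\xi-g_{\xi'}=tq+v_\xi-v_{\xi'}$, inequality \eqref{eq-3.5} with $j=0$ shows that $|q|\geq c/2$ if $\delta_m$ is small. As $\operatorname{Im}(\va_\xi\cdot\va_\xi)=2\langle u,N(\xi)\rangle$, inequality \eqref{eq-3.6} gives
$$
|q-q^\perp|\leq C\sqrt{C_\varepsilon\cD}.
$$
So we may assume that $|q^\perp|\geq c/4$. We now fix $\varepsilon$ so small that $q^\perp/|q^\perp|$ lies within distance $1/(2n)$ of $\zeta$ or of $-\zeta$. Letting $\zeta$ run through an orthonormal basis of the orthogonal complement of $u$, we obtain $q_1,\dots,q_{n-1}$ with
$$
|w^\perp|\leq\sum_{j=1}^{n-1}\frac{|\langle q_j^\perp,w\rangle|}{|q_j^\perp|}+\frac12|w^\perp| .
$$
This proves Claim \ref{claim-3.1}.

\smallskip
Let $q=N(\xi)-N(\xi')$ be one of these vectors, and put
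$$
U=-i(V_\xi-V_{\xi'}),\qquad\varphi=-i(\va_\xi-\va_{\xi'})\cdot f=\langle q,f\rangle .
$$
The function $\varphi$ is real because $\va_\xi$ and $\va_{\xi'}$ have the same real part. Moreover,
$$
V_\xi-\va_\xi\cdot f=\va_\xi\cdot(v_\xi-f)-\tfrac i2(\va_\xi\cdot\va_\xi)\,t .
$$
By Lemma \ref{lem-3.2}, the hypotheses of Lemma \ref{lem-3.1} hold with $B=C\sqrt{m\cD}$, and $\|U_{\bar z}\|_{L^1(S)}\leq Cm\cD$.

Put $w=\delta^2\sigma=\delta^2f$. With norms taken in $L^2(\frac13,\frac23)$, we have $\|w\|\leq C\sqrt{\cD}$. Lemma \ref{lem-3.1} and Claim \ref{claim-3.1} yield
\begin{equation}\label{eq-3.12}
\|w^\perp\|\leq C\big(\theta^2\sqrt{m\cD}+\theta^{-4}m\cD\big)\leq C\theta^2\sqrt{m\cD},
\end{equation}
provided that $m\delta_m\leq\theta^{12}$.

For $x\in(\frac13,\frac23)$, let $p=(\sigma(x+\theta)-\sigma(x))/\theta$ and $p'=(\sigma(x)-\sigma(x-\theta))/\theta$. By \eqref{eq-3.11}, both vectors lie within distance $2\theta^2$ of $u$. The identity
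$$
(|p|+|p'|)^2-|p+p'|^2=\frac{2|p\wedge p'|^2}{|p||p'|+\langle p,p'\rangle}
$$
then shows that $b(x,\theta)\leq C|p\wedge p'|^2$. Since $\theta\,p\wedge p'=w\wedge u+w\wedge(p'-u)$, we get
$$
b(x,\theta)\leq C\big(\theta^{-2}|w^\perp(x)|^2+\theta^2|w(x)|^2\big).
$$
Integrating and using \eqref{eq-3.12}, we obtain the lemma.
\end{proof}

It remains to sum over the scales.

\begin{lem}\label{lem-3.4}
There exists $\eta_0=\eta_0(n,Q)\in(0,1]$ with the following property. If \eqref{eq-3.1} holds, and if $b(x,r)\leq\eta_0$ whenever $[x-r,x+r]$ is contained in some fixed nondegenerate interval, then $\kappa=1$.
\end{lem}

\begin{proof}
We may assume that the interval is $[-1,2]$, and that $\sigma(0)=0$ and $|\sigma(1)|=1$. Let $\varepsilon_m=Cm4^{-m}$ be the factor in Lemma \ref{lem-3.3}. Fix $m\geq 4$ so large that
\begin{equation}\label{eq-3.13}
(n-1)\,\omega_{n-1}(6m+3)\,\varepsilon_m\leq\tfrac12,
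\end{equation}
and set $\eta_0=\min\{1,\varepsilon_m\delta_m\}$. Note that $m$ depends only on $n$ and $Q$. For every interval $I\subset[-1,2]$ of length $2^{-k}$,
\begin{equation}\label{eq-3.14}
\fint_{I'}b(x,2^{-k-m})\,dx\leq\varepsilon_m\cD(I).
\end{equation}
Indeed, this is Lemma \ref{lem-3.3} if $\cD(I)\leq\delta_m$, and it follows from $b\leq\eta_0$ otherwise.

For $k\geq1$, divide $[0,1]$ into $3\cdot2^k$ equal intervals $I'$. The corresponding intervals $I$ lie in $[-2^{-k},1+2^{-k}]$ and cover almost every point at most three times. Since $0\leq d_j\leq C$, inequality \eqref{eq-3.14} gives
$$
\int_0^1b(x,2^{-k-m})\,dx\leq\varepsilon_m\sum_{j=k-1}^{k+6m+1}\int_0^1d_j(x)\,dx+C2^{-k}.
$$
For $l>6m+2$, put $\Sigma_l=\sum_{j=0}^{l-1}\int_0^1d_j(x)\,dx$. We sum the last inequality over $1\leq k\leq l-6m-2$, and use $b\leq1$ at the remaining $6m+2$ scales. This gives
\begin{equation}\label{eq-3.15}
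\sum_{k=1}^l\int_0^1b(x,2^{-k})\,dx\leq(6m+3)\,\varepsilon_m\Sigma_l+C .
\end{equation}

Next, let
$$
\ell_r(x)=\log\frac{|\sigma(x+r)-\sigma(x)|}{r}\qquad\text{and}\qquad\Lambda(r)=\int_0^1\ell_r(x)\,dx .
$$
By \eqref{eq-3.3}, $|\ell_r(x)|\leq C\log(2/r)$ for $|x|\leq1$ and $0<r\leq1$. The inequality between the arithmetic and geometric means gives
$$
\tfrac12\ell_r(x)+\tfrac12\ell_r(x-r)\leq\ell_{2r}(x-r)+b(x,r).
$$
Integrating over $[0,1]$, we get, for $r\leq\frac12$,
$$
\Lambda(r)\leq\Lambda(2r)+\int_0^1b(x,r)\,dx+Cr\log(2/r).
$$
By iteration and \eqref{eq-3.15}, $\Lambda(2^{-l})\leq(6m+3)\varepsilon_m\Sigma_l+C$. Now \eqref{eq-2.2}, Theorem \ref{Thm-B} and \eqref{eq-3.13} show that
$$
\Sigma_l\leq(n-1)\,\omega_{n-1}\Lambda(2^{-l})+C\leq\tfrac12\Sigma_l+C .
$$
Each $\Sigma_l$ is finite, so the sequence $(\Sigma_l)$ is bounded. On the other hand, \eqref{eq-2.3} gives
$$
\Sigma_l\geq(n-1)\big(1-\kappa^{-1/(n-1)}\big)\,\omega_{n-1}\,l\log2 .
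$$
Letting $l\to\infty$, we conclude that $\kappa=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.1}}
Let $\eta=\frac12\eta_0(n,2^n)$. Suppose that $h$ sends a segment of $\E$ onto an $\eta$-flat arc and that $K_O(h)<\alpha/\pi$. After a rigid motion of $\D_\alpha$, we may assume that the segment lies on the first coordinate axis.

Compose $h$ with a M\"obius transformation of $\HH$ which sends $h(\infty)$ to $\infty$. This transformation is finite and conformal near the arc, so on a short subarc it multiplies all distances by nearly the same factor. After shortening the segment, we may thus assume that $h(\infty)=\infty$ and that the arc is $2\eta$-flat.

The mapping $g$ of Lemma \ref{lem-2.1} satisfies \eqref{eq-3.1} with $\kappa>1$, and $K_O(g)\leq2^n$. Whenever $[x-r,x+r]$ lies in the segment, we have $b(x,r)\leq\log(1+2\eta)\leq\eta_0(n,2^n)$. This contradicts Lemma \ref{lem-3.4}, and the theorem is proved.
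\qed

\section{Proof of Theorem \ref{thm-1.2}}\label{sec-4}

We show that for angles near $\pi$, a mapping with smaller dilatation than the folding would automatically satisfy the flatness hypothesis of Lemma \ref{lem-3.4}.

\begin{lem}\label{lem-4.1}
For every $\eta>0$ there exists $Q_0=Q_0(n,\eta)>1$ such that, if $g:\R^n\to\R^n$ is quasiconformal with $K_O(g)\leq Q_0$, then the curve $\sigma=g|_\R$ satisfies $b(x,r)\leq\eta$ for all $x\in\R$ and $r>0$.
\end{lem}

\begin{proof}
Otherwise there are mappings $g_j$ with $K_O(g_j)\to1$ for which the conclusion fails. After composing with similarities, we may assume that it fails at $x=0$, $r=1$, and that $g_j$ fixes $0$ and $e_1$. By Theorem \ref{Thm-C}, $g_j(-e_1)\to-e_1$ along a subsequence. Then $b(0,1)\to0$ along this subsequence, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.2}}
Let $\eta_0=\eta_0(n,2^n)$ and
$$
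\alpha_n=\pi\min\big\{2,\ Q_0(n,\eta_0)^{1/n}\big\}.
$$
Suppose that $\pi<\alpha\leq\alpha_n$ and that $h:\D_\alpha\to\HH$ is quasiconformal with $K_O(h)<\alpha/\pi$. We may assume that $h(\infty)=\infty$. The mapping $g$ of Lemma \ref{lem-2.1} satisfies \eqref{eq-3.1} with $\kappa>1$, and
$$
K_O(g)\leq(\alpha/\pi)^n\leq\min\{2^n,Q_0(n,\eta_0)\}.
$$
By Lemma \ref{lem-4.1}, $b\leq\eta_0$ everywhere, which contradicts Lemma \ref{lem-3.4}. Hence $K_O(\D_\alpha,\HH)\geq\alpha/\pi$. The folding attains this value.
\qed

\section{Proofs of Theorems \ref{thm-1.3} and \ref{thm-1.4}}\label{sec-5}

\subsection{Proof of Theorem \ref{thm-1.3}}
M\"obius transformations preserve Hausdorff dimension, so we may assume that $h(\infty)=\infty$. Let $g$ and $\kappa$ be as in Lemma \ref{lem-2.1}, and put $\tau=\kappa^{-1/(n-1)}$. Inserting \eqref{eq-2.3} into \eqref{eq-2.2}, we get
$$
L(x,2^{-l})\geq c\,2^{-\tau l}L(x,1)\qquad\text{for }x\in\E,\ l\geq1 .
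$$
By Theorem \ref{Thm-B}, the inverse of $g|_\E$ is therefore locally H\"older continuous with exponent $1/\tau$. It follows that $\dim X\leq\tau\dim h(X)$. Since $K_O(h)=(\alpha/\pi)\tau^{n-1}$, the theorem is proved.
\qed

\medskip
For Theorem \ref{thm-1.4} we need two further known results. The first is a special case of the theorem of Gehring and V\"ais\"al\"a on induced boundary mappings, stated in our normalization.

\begin{Thm}[{\cite[Section 4]{GV}}]\label{Thm-D}
Let $n=3$ and let $h:\D_\alpha\to\HH$ be quasiconformal. On each of the two open faces of $\D_\alpha$, the induced boundary mapping is a plane $K_O(h)$-quasiconformal mapping.
\end{Thm}

\begin{Thm}[{\cite{Sm}}]\label{Thm-E}
The image of a line under a $K$-quasiconformal mapping of the plane has Hausdorff dimension at most $1+\big(\frac{K-1}{K+1}\big)^2$.
\end{Thm}

\subsection{Proof of Theorem \ref{thm-1.4}}
The folding gives the first inequality. For the second, let $h:\D_\alpha\to\HH$ be quasiconformal with $h(\infty)=\infty$, and let $g$ be as in Lemma \ref{lem-2.1}. Since $\Phi$ is isometric on each face, Theorem \ref{Thm-D} shows that the plane homeomorphism $g|_{\partial\HH}$ is $K_O(h)$-quasiconformal off the line $\E$. A line is removable for quasiconformal homeomorphisms, so $g|_{\partial\HH}$ is $K_O(h)$-quasiconformal in the whole plane. Theorem \ref{Thm-E} and Theorem \ref{thm-1.3} with $X=\E$ now give
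$$
\frac{\alpha}{\pi}\leq F(K_O(h)),\qquad\text{where }F(K)=K\left(1+\Big(\frac{K-1}{K+1}\Big)^2\right)^2 .
$$
The function $F$ is continuous and increasing on $[1,\infty)$, so we may pass to the infimum over $h$. The last assertion follows from $F(1.73)<1.99$.
\qed

\end{document}
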